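\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\za}{z_A}
\newcommand{\zl}{z_L}
\newcommand{\Ex}{\mathbb E}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}
\title{The exact density of limited augmented\\Zarankiewicz numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The limited augmented Zarankiewicz number $\zl(m,n)$ is obtained by adding
compatible pairs of cells to a maximum $C_4$-free $m\times n$ matrix.
For $n\le m=o(n^2)$, Lebedev showed that its density lies between $1/4$
and $3/10$ and asked whether it converges. We prove that, throughout this range,
\[
 \zl(m,n)=\bigl(2-\sqrt3+o(1)\bigr)mn.
\]
The gap to the unrestricted number is therefore $(\sqrt3-5/3+o(1))mn$.
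Every starting matrix of asymptotically maximum size gives the same density.
We also prove that $\zl(m,n)/(mn)$ converges whenever $m/n^2\to\kappa$,
that the limit is continuous in $\kappa$, and that it exceeds $2-\sqrt3$
by $\Theta(\sqrt\kappa)$ for small $\kappa$. The upper bound rests on a
two-variable inequality that can be checked by hand.
\end{abstract}

\section{Introduction and definitions}
Augmented Zarankiewicz numbers were defined by Qi, Cui, and Xu~\cite{QCX}
to bound the sum-of-squares rank of biquadratic forms from below. One starts
from a $C_4$-free binary matrix and adds compatible pairs of cells. The
unrestricted number $\za$ allows any starting matrix, while the limited
number $\zl$ requires one of maximum size. Constructions from complete
graphs appear in~\cite{general,k5}. Lebedev~\cite{L} proved that $\za$ has
density $1/3$, that $\zl$ has the same density when $m\ge n^2/12$, and that
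\[
 (1/4-o(1))mn\le\zl(m,n)\le(3/10+o(1))mn\qquad(n\le m=o(n^2)).
\]
These are the best previous bounds known to us; the later paper~\cite{L2}
treats relaxed variants, whose density is $1/2$.

Three questions are raised in~\cite[Section~10]{L}. Does the limited density
converge in this range, even for squares? How large is $\za-\zl$? Does the
density have a limit when $m/n^2$ tends to a constant in $(0,1/12)$?
We answer the first two with exact constants. For the third, we prove that
the limit exists and determine its order near zero, but we do not obtain a
formula for it.

We follow the definitions of~\cite[Section~2]{QCX} and the notation
of~\cite{L}. Let $m\ge n\ge2$. A \emph{base} is a set
$B\subseteq[m]\times[n]$ of \emph{fixed} cells containing no $2\times2$
rectangle. It is \emph{maximum} if it has the largest possible size $z(m,n)$.
An augmentation selects unordered pairs of distinct cells outside $B$.
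Let $O$ be the set of \emph{occupied} cells, fixed or selected.
The augmentation is admissible if the following conditions hold.
\begin{itemize}
\item[(S)] The selected pairs are disjoint.
\item[(C2)] If $((r,c),(s,d))$ is selected, $r\ne s$, and $c\ne d$,
then $(r,d)\notin O$ or $(s,c)\notin O$.
\item[(C3)] No selected pair $((r,c),(s,d))$ has a \emph{witness}, that is,
a cell $(x,y)$ with $x\notin\{r,s\}$, $y\notin\{c,d\}$, and
$(x,y),(x,c),(x,d),(r,y),(s,y)\in O$.
\end{itemize}
Write $T^*(B)$ for the largest number of pairs in an admissible augmentation.
Then $\za(m,n)$ is the maximum of $|B|+T^*(B)$ over all bases, and $\zl(m,n)$
is the maximum over maximum bases. A line (a row or a column) is \emph{bare}
if it contains no selected cell. We write $F=|B|$ and $M=\binom n2$, let $b_r$
be the number of fixed cells in row $r$, and put
\[
 \theta=2-\sqrt3=0.2679\ldots,\qquad\text{so that}\qquad 1+\theta^2=4\theta .
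\]

\paragraph{A $5\times6$ example.}
Above a maximum base with $m=o(n^2)$, condition (C3) forces each pair to have
nearly disjoint rows or nearly disjoint columns. Either property alone would
limit the selected cells to about half of the matrix. A mixture does better:
\[
 \begin{pmatrix}
 1&2&3&4&\cdot&\cdot\\
 5&6&\cdot&\cdot&\cdot&3\\
 7&8&\cdot&\cdot&\cdot&4\\
 \cdot&\cdot&5&6&1&\cdot\\
 \cdot&\cdot&7&8&2&\cdot
 \end{pmatrix}.
\]
Equal labels mark the pairs. Pairs $1$--$4$ lie in disjoint columns and
pairs $5$--$8$ lie in disjoint rows. The pair density is $4/15>1/4$.
Optimizing the proportions in this pattern gives $\theta$, and we show that
no other pattern does better.

\subsection{The exact density and the limiting profile}
\begin{theorem}[Exact density]\label{thm:main}
If $n\to\infty$ and $n\le m=o(n^2)$, then
\[
 \zl(m,n)=\bigl(2-\sqrt3+o(1)\bigr)mn,\qquad
 \za(m,n)-\zl(m,n)=\Bigl(\sqrt3-\frac53+o(1)\Bigr)mn.
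\]
Moreover, $T^*(B)=(2-\sqrt3+o(1))mn$ for every sequence of bases with
$|B|\sim z(m,n)$.
\end{theorem}

\begin{theorem}[Limiting profile]\label{thm:profile}
There is a continuous function $\varphi:[0,\infty]\to[2-\sqrt3,1/3]$ such that
$\zl(m,n)/(mn)\to\varphi(\kappa)$ whenever $m\ge n\to\infty$ and
$m/n^2\to\kappa$. For an absolute constant $C$,
\[
 \frac{\sqrt\kappa}{60}\le\varphi(\kappa)-(2-\sqrt3)\le C\sqrt\kappa
 \qquad(0\le\kappa\le1/12).
\]
In particular, the limited density tends to $2-\sqrt3$ if and only if $m=o(n^2)$.
\end{theorem}

\subsection{Further results and methods}
\paragraph{Overview.}
The table compares densities, normalized by $mn$, as $n\to\infty$.
\begin{center}
\small
\begin{tabular}{@{}lll@{}}
\textbf{Quantity and regime}&\textbf{Bounds in~\cite{L}}&\textbf{This paper}\\[2pt]
$\zl$, $m=o(n^2)$&$[1/4,\,3/10]$&$2-\sqrt3$\\
$\za-\zl$, $m=o(n^2)$&$[1/30,\,1/12]$&$\sqrt3-5/3$\\
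$\zl$, $m/n^2\to\kappa\in(0,1/12)$&$[1/4,\,1/3-\varepsilon(\kappa)]$
 &a limit, equal to $2-\sqrt3+\Theta(\sqrt\kappa)$
\end{tabular}
\end{center}
Theorem~\ref{thm:anybase} also gives a finite upper bound on $T^*(B)$ for
every base, in terms of its size alone.

\paragraph{Quoted results.}
Every $C_4$-free $m\times n$ matrix, of any shape, satisfies the
K\H{o}v\'ari--S\'os--Tur\'an bound~\cite{KST}
\begin{equation}\label{eq:kst}
 F\le m+n\sqrt m,
\end{equation}
and $z(m,n)\sim n\sqrt m$ for $n\le m=o(n^2)$; see~\cite[Section~2]{L} for both.
We use $\za(m,n)=(1/3+o(1))mn$ for $m\ge n\to\infty$, and
$\zl(m,n)=mn/3+O(m)$ for $m\ge n^2/12$~\cite[Theorems~4 and~14]{L}.
Two design results, needed only for Theorem~\ref{thm:profile}, are stated
where they are used.

\paragraph{Methods.}
The reduction of (C3) to a statement about empty rectangles is due to
Lebedev~\cite[Section~6]{L}, who then bounds degree sums with a
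computer-checked certificate. We keep track of the supports themselves.
Splitting each line among its partners represents the matrix by a random
$2\times2$ block, which we bound by a weighting in the style of linear
programming duality. The lower bound extends the bare anchors and the pencil
of~\cite[Lemmas~10 and~11]{L} from $2\times2$ checkerboards to larger tiles.
The idea of rebuilding a maximum base while preserving its row sizes comes
from~\cite[Appendix~A]{L}. We combine it with the standard device of
completing a packing through a random reserve~\cite{Keevash,GKLO}.

\paragraph{Organization.}
Section~\ref{sec:density} proves the sharp density bound for nearly disjoint
pairs, and Section~\ref{sec:stability} refines its error term.
Section~\ref{sec:sub} proves Theorem~\ref{thm:main}, which does not depend on
that refinement. Sections~\ref{sec:quad} and~\ref{sec:limit} prove
Theorem~\ref{thm:profile}. Section~\ref{sec:open} lists what remains open.

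\section{Density of nearly disjoint pairs}\label{sec:density}
No base appears in this section or the next. A \emph{paired matrix} is a
binary $m\times n$ matrix whose $E$ ones are partitioned into pairs.
Write $N(\cdot)$ for the support of a line. For a pair $e=((r,c),(s,d))$,
in which a line may repeat, put
\[
 \alpha_e=|N(r)\cap N(s)|/n,\qquad \beta_e=|N(c)\cap N(d)|/m.
\]

\begin{theorem}\label{thm:density}
If every pair of a paired matrix satisfies $\min\{\alpha_e,\beta_e\}\le\xi$, then
\[
 E\le(2\theta+3\xi/2)mn.
\]
\end{theorem}

The weights in the proof come from the odd function $f$ on $[-1,1]$ given by
\[
 f(t)=\frac{2\theta t}{1-t^2}\quad(0\le t\le\theta),\qquad
 f(t)=\frac{t-\theta^2}{1+t}=1-\frac{4\theta}{1+t}\quad(\theta\le t\le1).
\]
The identity $2\theta t-(1-t)(t-\theta^2)=(t-\theta)^2$ shows that the
branches agree at $\theta$ and that
\begin{equation}\label{eq:fbound}
 (1-t)f(t)\le\frac{2\theta t}{1+t}\qquad(0\le t\le1).
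\end{equation}
Thus $f$ is continuous and strictly increasing, with $f(1)=1-2\theta<1/2$. Put
\begin{align*}
 \Phi(x,y)&=(1+x)(1+y)(1-f(x))+(1-x)(1-y)(1+f(y)),\\
 \psi(x)&=\frac{2(\sqrt3-1)(1-x)}{1-\sqrt3\,x}-1 .
\end{align*}
The function $\psi$ is a strictly increasing map from $[-\theta,\theta]$ onto
$[\theta,1]$.

\begin{lemma}\label{lem:certificate}
If $|x|\le y\le1$, then $\Phi(x,y)\le8\theta$. Equality holds exactly when
$|x|\le\theta$ and $y=\psi(x)$, or $x\ge\theta$ and $y=1$.
\end{lemma}
\begin{proof}
First let $|x|\le\theta\le y$. Substituting the two branches of $f$ gives
\[
 \Phi(x,y)=4(1+\theta)(1-x)-\frac{(1-\sqrt3\,x)^2}{1-x}(1+y)
            -\frac{8\theta(1-x)}{1+y}.
\]
Since $8\theta=4(\sqrt3-1)^2$, completing the square yields
\[
 8\theta-\Phi(x,y)=
 \frac{\bigl[(1-\sqrt3\,x)(1+y)-2(\sqrt3-1)(1-x)\bigr]^2}{(1-x)(1+y)}.
\]
This vanishes exactly when $y=\psi(x)$.

Next let $\theta<x\le y$. Here $(1+x)(1-f(x))=4\theta$ and
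$1+f(y)\le2-2\theta=4\theta/(1-\theta)$, so
\begin{equation}\label{eq:casetwo}
 8\theta-\Phi(x,y)=(1-y)\bigl[4\theta-(1-x)(1+f(y))\bigr]\ge(1-y)(x-\theta).
\end{equation}
Equality in the lemma holds exactly when $y=1$.

Now let $x=-a\le0$, with $a,y$ both at most $\theta$ or both at least $\theta$.
By~\eqref{eq:fbound},
\begin{equation}\label{eq:casethree}
 \begin{split}
 \Phi(-a,y)&\le2-2ay+2\theta\Bigl(y\frac{1+a}{1+y}+a\frac{1+y}{1+a}\Bigr)\\
 &=8\theta-2(a-\theta)(y-\theta)-\frac{2\theta(y-a)^2}{(1+a)(1+y)}.
 \end{split}
\end{equation}
This is less than $8\theta$ unless $a=y=\theta$, a point of the first case.

Finally, let $0\le x\le y<\theta$. Then $(1-y)f(y)\le2\theta y$ and
$f(x)\ge2\theta x$, so
\[
 \Phi(x,y)\le2+2xy+2\theta(y-x)=8\theta-2(\theta-y)(\theta+x)<8\theta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Label each pair R or C, so that $\alpha_e\le\beta_e$ for R-pairs and
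$\beta_e\le\alpha_e$ for C-pairs. Cells inherit the label of their pair.

\step{Links.}
Let $\rho_r$ be the number of R-cells in row $r$. Each R-pair
$((r,c),(s,d))$ defines a \emph{row link}, with an end of weight
$1/(m\rho_r)$ at $r$ and an end of weight $1/(m\rho_s)$ at $s$.
A row with $\rho_r=0$ receives one link, with an end of weight $1/m$ at that
row and an end of weight $0$ at an auxiliary zero row. The ends at each row of
the matrix then have total weight $1/m$.

Choose a row link with probability equal to the sum $p$ of its two weights.
Write these weights as $p(1\pm x)/2$ with $0\le x\le1$, and call the
corresponding rows $r_+$ (\emph{heavy}) and $r_-$ (\emph{light}).
Ties are broken arbitrarily. For every function $g$ on the rows,
\begin{equation}\label{eq:link}
 \Ex\sum_{i=\pm1}\frac{1+ix}2\,g(r_i)=\frac1m\sum_{r=1}^m g(r),
 \qquad (1+x)\rho_{r_+}=(1-x)\rho_{r_-}.
\end{equation}
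Using the C-pairs in the same way, independently choose a \emph{column link}
with columns $c_\pm$ and parameter $y$.

\step{The random block.}
The two links determine a \emph{block} with four positions
$(i,j)\in\{\pm1\}^2$. Position $(i,j)$ displays the cell $(r_i,c_j)$ and has
mass $\mu_{ij}=(1+ix)(1+jy)/4$. Let $R_{ij}$ and $C_{ij}$ indicate that this
cell is an R-cell or a C-cell. By~\eqref{eq:link} and its transpose, every
cell of the matrix has expected mass $1/(mn)$, and
\begin{equation}\label{eq:balance}
 \Ex\Bigl[\sum_{i,j}i\mu_{ij}R_{ij}\Bigm|\text{row link}\Bigr]=0,\qquad
 \Ex\Bigl[\sum_{i,j}j\mu_{ij}C_{ij}\Bigm|\text{column link}\Bigr]=0.
\end{equation}
For example, the first expectation is
$((1+x)\rho_{r_+}-(1-x)\rho_{r_-})/(2n)$. It follows that
\[
 Z=\sum_{i,j}\mu_{ij}\bigl[R_{ij}(1-if(x))+C_{ij}(1-jf(y))\bigr]
 \qquad\text{satisfies}\qquad \Ex Z=\frac E{mn}.
\]

\step{Reduction to a diagonal.}
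Mark position $(-,j)$ whenever both positions in column $j$ of the block are
occupied. Likewise mark $(i,-)$ whenever both positions in row $i$ are occupied.
Let $X$ be the marked mass, counted with multiplicity. If $\alpha$ and $\beta$
are the normalized codegrees of $r_\pm$ and of $c_\pm$, then
\begin{equation}\label{eq:error}
 \Ex X=\Ex\Bigl[\frac{1-x}2\,\alpha\Bigr]+\Ex\Bigl[\frac{1-y}2\,\beta\Bigr]\le\xi.
\end{equation}
Let $Z'$ be the contribution of the unmarked positions to $Z$, so that
$Z\le Z'+3X/2$. The unmarked occupied positions lie on one of the two diagonals.
Suppose $x\le y$, and give each position the label of larger value. The
diagonal through $(+,+)$ then contributes $\Phi(x,y)/4$, and the other
contributes $\Phi(-x,y)/4$. The case $x\ge y$ is symmetric.
Lemma~\ref{lem:certificate} gives $Z'\le2\theta$, and hence
\begin{equation}\label{eq:mainbound}
 E/(mn)\le2\theta+\tfrac32\Ex X.\qedhere
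\end{equation}
\end{proof}

\section{Stability and a linear error term}\label{sec:stability}
A base controls the product $\alpha_e\beta_e$. If this is at most $\sigma$,
Theorem~\ref{thm:density} gives an error of order $\sqrt\sigma$. Near equality,
however, almost every pair has one large codegree, which makes the other one
$O(\sigma)$.

\begin{theorem}\label{thm:linear}
There is an absolute constant $C$ such that $E\le(2\theta+C\sigma)mn$ for every
paired matrix in which all pairs satisfy $\alpha_e\beta_e\le\sigma$.
\end{theorem}

Keep the preceding notation and define the defect
\[
 G=2\theta+2X-Z\ge(2\theta-Z')+X/2\ge0.
\]
It is a continuous function of $x$, $y$, and the contents of the four
positions. These data range over a compact space. By
Lemma~\ref{lem:certificate}, the zeros of $G$ with $x\le y$ are as follows.
Positions of mass zero are ignored, and other unlisted positions are empty.
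\begin{itemize}
\item[(Z1)] Either $x\le\theta$ and $y=\psi(x)$, or $x\ge\theta$ and $y=1$.
Position $(+,+)$ is R and $(-,-)$ is C. If $x=y=1$, then $(+,+)$ may be C instead.
\item[(Z2)] We have $x\le\theta$ and $y=\psi(-x)$. Position $(-,+)$ is R and
$(+,-)$ is C.
\end{itemize}
The zeros with $x\ge y$ arise by transposing and exchanging R with C. Put
\[
 \eta=\psi(0)=2\sqrt3-3,\qquad u=\frac{1-\eta}{3+\eta}=\frac2{\sqrt3}-1.
\]

\begin{lemma}[Stability]\label{lem:stability}
Suppose $\Ex G\to0$ along a sequence of labelled paired matrices. After passing
to a subsequence and possibly transposing, $y\to\eta$ in probability, and $x$
converges in distribution to a variable equal to $1$ with probability $u$ and
to $0$ otherwise.
\end{lemma}
\begin{proof}
Pass to a weak limit of the law of the block data. In the limit, $x$ and $y$ are
independent and $G=0$ almost surely. Testing~\eqref{eq:balance} against
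continuous functions gives two balance conditions. Given $x$, the heavy and
light rows have equal expected R-mass. Given $y$, the heavy and light columns
have equal expected C-mass. Let $S,S'$ be the supports of $x,y$. Every point of
$S\times S'$ occurs in a zero of $G$.

Suppose first that $S\cup S'$ meets $[0,\theta)$. By symmetry, take $a\in S$
with $a<\theta$. The list of zeros gives
$S'\subseteq\{\psi(a),\psi(-a)\}\subset(\theta,1)$, and then $S\subseteq\{a,1\}$.
Put $t=\Pr[x=1]<1$. If $y=\psi(\pm a)$ belongs to $S'$, column balance reads
\[
 2t=(1-t)(1\mp a)\frac{1-y}{1+y}.
\]
If $a>0$, row balance at $x=a$ requires both values of $y$, because (Z1) has
R-mass only in the heavy row and (Z2) only in the light row. But the right side
is strictly smaller for $\psi(a)$ than for $\psi(-a)$. Hence $a=0$, $y=\eta$,
and $t=u$.

Now suppose $S,S'\subseteq[\theta,1]$. Balance excludes R-mass when $x=1$ and
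C-mass when $y=1$, so $\Pr[x=y=1]=0$. By independence and symmetry, assume
$\Pr[x=1]=0$. The remaining zeros are (Z2) with $x=y=\theta$ and (Z1) with
$x<y=1$. Column balance excludes the first, and row balance then excludes the
second. This case is therefore impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Otherwise there is a sequence with $(E/(mn)-2\theta)/\sigma\to+\infty$, and
so with $\sigma\to0$. By~\eqref{eq:error},
\[
 \Delta:=\Ex G\le2\Ex X\le2\sqrt\sigma\to0.
\]
Pass to the subsequence and orientation of Lemma~\ref{lem:stability}. Fix a
small absolute $\tau>0$. Constants in $O(\Delta)$ may depend on $\tau$.

\step{Standard blocks.}
Call a block \emph{standard} if $|y-\eta|<\tau$ and one of the following holds.
\begin{itemize}
\item[(A)] We have $x<\tau$. Exactly two positions are occupied, and they form a
diagonal, with R in the heavy column and C in the light column.
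\item[(B)] We have $x>1-\tau$. Position $(+,+)$ is C and $(+,-)$ is empty.
\end{itemize}
The standard blocks form an open set containing every zero of $G$ with $y=\eta$.
By compactness, for some $\tau'>0$ the defect is bounded below by a positive
constant on nonstandard blocks with $|y-\eta|<\tau'$. Every zero with $x=0$ has
$y=\eta$, so $G$ is also bounded below when $|y-\eta|\ge\tau'$ and $x$ is small
enough. The latter condition on $x$ has probability tending to $1-u$.
Independence gives $\Pr[|y-\eta|\ge\tau']=O(\Delta)$, and therefore
\begin{equation}\label{eq:standard}
 \Pr[\text{the block is nonstandard}]=O(\Delta).
\end{equation}
If $x>1-\tau$ and $|y-\eta|<\tau$, then \eqref{eq:casetwo}
and~\eqref{eq:casethree}, with the variables exchanged, give
$G\ge(1-x)(y-\theta)/4$. Using independence again, and~\eqref{eq:standard} for
$\tau\le x\le1-\tau$, we obtain
\begin{equation}\label{eq:light}
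 \Ex\bigl[(1-x)\mathbf1_{x\ge\tau}\bigr]=O(\Delta).
\end{equation}

\step{Typical links.}
Call a link \emph{typical} if, conditional on it, the block is nonstandard with
probability at most $\tau$. Atypical links have total probability $O(\Delta)$.
For typical links, averaging over the other link gives the following normalized
counts, up to $O(\tau)+o(1)$.
\begin{center}
\small
\begin{tabular}{@{}lll@{}}
\textbf{End of a typical link}&\textbf{Degree}&\textbf{Labelled cells}\\[2pt]
either row, $x<\tau$&$1/2$&R: $(1+\eta)/4=0.366\ldots$\\
heavy row, $x>1-\tau$&$(1+\eta)/2=0.732\ldots$&\\
heavy column&$(1+u)/2=0.577\ldots$&C: $u=0.154\ldots$\\
light column&&C: $(1-u)/2=0.422\ldots$
\end{tabular}
\end{center}
For the first line, \eqref{eq:link} shows that the two diagonals in (A) each
have conditional probability $1/2+O(\tau)$. The column entries use the limiting
law of $x$. Choose $\tau$ so that all these errors are eventually below $1/100$.

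\step{The other codegree is large.}
Call an occupied cell \emph{normal} if it appears in a standard block of two
typical links, other than in the light row of a block of type (B). Every cell
has expected mass $1/(mn)$. Hence \eqref{eq:standard} and~\eqref{eq:light} show
that only $O(\Delta)mn$ occupied cells are not normal.

A normal R-cell lies in a column of degree above $0.56m$. Thus an R-pair of
normal cells has $\beta_e>1/10$, and so $\alpha_e\le10\sigma$.

A normal C-cell lies in a row of degree above $0.49n$. Moreover, either that
row has degree above $0.72n$, or its column contains more than $0.41m$ C-cells.
Consider a C-pair of normal cells whose own link is typical. Its heavy column
has fewer than $0.17m$ C-cells, so one of its rows has degree above $0.72n$.
Thus $\alpha_e>1/10$, and so $\beta_e\le10\sigma$.

\step{Conclusion.}
In~\eqref{eq:error} we always have $\alpha,\beta\le\sqrt\sigma$. Atypical links,
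and by~\eqref{eq:light} the row links with $x\ge\tau$, contribute
$O(\Delta\sqrt\sigma)$. Each remaining link comes from a pair and, by the table,
has probability $O(1/(mn))$. Those whose pair contains a nonnormal cell
therefore also contribute $O(\Delta\sqrt\sigma)$. The rest contribute at most
$10\sigma$. Since $\Delta\le2\Ex X$, we get $\Ex X\le10\sigma+o(\Ex X)$.
Now~\eqref{eq:mainbound} gives $E/(mn)-2\theta=O(\sigma)$, a contradiction.
\end{proof}

\section{The density below quadratic row growth}\label{sec:sub}
We first transfer the density bounds to augmentations. We then place copies of
the extremal pattern above an arbitrary base of nearly maximum size.

\subsection{The upper bound}
For a base $B$, put $\Gamma(B)=2m+n\sqrt m-|B|$. By~\eqref{eq:kst},
$\Gamma(B)\ge m$.

\begin{lemma}\label{lem:empty}
If a set of $am$ rows and a set of $bn$ columns span no fixed cell, then
$ab\le2\Gamma(B)/(n\sqrt m)$.
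\end{lemma}
\begin{proof}
Apply~\eqref{eq:kst} separately to the $bn$ columns, whose fixed cells lie in
$(1-a)m$ rows, and to the other columns. This gives
\[
 |B|\le2m+n\sqrt m\,\bigl(b\sqrt{1-a}+1-b\bigr)\le2m+n\sqrt m\,(1-ab/2).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:anybase}
There is an absolute constant $C$ such that every base satisfies
\[
 T^*(B)\le\theta mn+C\sqrt m\,\Gamma(B).
\]
\end{theorem}
\begin{proof}
Let the selected cells of an admissible augmentation form a paired matrix.
For a pair $e=((r,c),(s,d))$, condition (C3) says that the rectangle
\[
 \bigl((N(c)\cap N(d))\setminus\{r,s\}\bigr)\times
 \bigl((N(r)\cap N(s))\setminus\{c,d\}\bigr)
\]
contains no fixed cell. By Lemma~\ref{lem:empty},
\begin{equation}\label{eq:product}
 \alpha_e\beta_e\le\frac{2\Gamma(B)}{n\sqrt m}+\frac2m+\frac2n
 \le\frac{6\Gamma(B)}{n\sqrt m}.
\end{equation}
Now apply Theorem~\ref{thm:linear}.
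\end{proof}

\subsection{Tiles and the lower bound}
A \emph{hole} of a paired matrix is a position $(x,y)$ such that
$(x,c),(x,d),(r,y),(s,y)$ are ones for some pair $((r,c),(s,d))$.
A \emph{tile} is a paired matrix in which all holes, and both opposite cells
$(r,d),(s,c)$ of every pair, are zeros. A pair with disjoint rows or disjoint
columns has zero opposite cells and creates no hole.

To lay a tile $P$ above a base, choose disjoint \emph{row groups}, each
identified with the rows of $P$, and disjoint \emph{column groups}, each
identified with its columns. The product of a row group and a column group is
a \emph{slot}. Filling a slot means selecting the pairs of $P$ in it. We only
fill slots that contain no fixed cell. This guarantees (S), (C2), and the
following property.
\begin{itemize}
\item[($*$)] Two occupied cells in one row and one column group are both fixed
or both selected. The same holds for two occupied cells in one column and one
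row group.
\end{itemize}

For positive integers $h,\ell$, take the following block matrix, where the
numbers in parentheses are the sizes of the types:
\[
 \begin{array}{c|cccc}
  &H_1\,(h)&H_2\,(h)&L_1\,(\ell)&L_2\,(\ell)\\ \hline
  U\,(\ell)&1&1&0&0\\
  V_1\,(h)&1&0&0&1\\
  V_2\,(h)&0&1&1&0
 \end{array}
\]
Match the cells of $V_1\times H_1$ with those of $V_2\times H_2$. These R-pairs
have disjoint rows. For $i=1,2$, match $U\times H_i$ with $V_{3-i}\times L_i$.
These C-pairs have disjoint columns. The resulting tile has $h^2+2h\ell$ pairs,
so its pair density is $D(\ell/h)$, where
\[
 D(\nu)=\frac{1+2\nu}{2(1+\nu)(2+\nu)},\qquad
 D(\nu_0)=\theta\quad\text{for}\quad\nu_0=\frac{\sqrt3-1}2.
\]

\begin{lemma}\label{lem:sublower}
Fix $h,\ell$. If $n\to\infty$, $n\le m=o(n^2)$, and $|B|\sim n\sqrt m$, then
$T^*(B)\ge(D(\ell/h)-o(1))mn$.
\end{lemma}
\begin{proof}
Let $\Lambda$ count the column pairs contained in no row of $B$. Counting pairs gives
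\[
 \sum_r(b_r-F/m)^2+2\Lambda=n(n-1)+F-F^2/m=o(n^2).
\]
Hence $\Lambda=o(n^2)$ and $b_{\max}:=\max_rb_r=o(n)$. By averaging, some column
$y_0$ lies in $o(n)$ rows and in $o(n)$ uncovered pairs. Call the rows through
$y_0$ \emph{pencil rows}, and keep them bare. Apart from $y_0$, their supports
are disjoint and cover $n-o(n)$ columns.

\step{Row groups.}
Only $o(n)$ columns have degree above $m^{3/4}$. List the others, and let $Y_0$
be the shortest initial segment whose fixed cells meet at least $2hm/(2h+\ell)$
rows. Since $\Gamma(B)=o(n\sqrt m)$, Lemma~\ref{lem:empty} shows that any
$\Omega(n)$ columns meet all but $o(m)$ rows. Thus $|Y_0|=o(n)$, and $Y_0$ meets
$2hm/(2h+\ell)+o(m)$ rows. Keep $Y_0$ bare.

Assign each nonpencil row meeting $Y_0$ to one of its fixed columns in $Y_0$,
called its \emph{anchor}. Cut the rows with each anchor into sets of size $2h$,
losing $O(|Y_0|)=o(m)$ rows in all. Each set supplies the types $V_1,V_2$ of one
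row group. Complete it with $\ell$ nonpencil rows missing $Y_0$, which receive
type $U$. This gives $m/(2h+\ell)-o(m)$ row groups.

\step{Column groups.}
Remove $Y_0$ and $y_0$ from the pencil supports and cut each support into
\emph{halves} of $h+\ell$ columns, losing $o(n)$ columns in all. Divide the
pencil rows into classes $1$ and $2$ whose numbers of halves differ by at most
$b_{\max}$, and discard the excess halves. A half of class $i$ supplies the types
$H_i$ and $L_i$. Join the halves of the two classes by a uniformly random
bijection. This gives $n/(2h+2\ell)-o(n)$ column groups.

\step{Blocked slots.}
Call a slot \emph{blocked} if one of its prospective pairs $((r,c),(s,d))$ has a
witness $(x,y)$ for which all five cells in (C3) are fixed.

For a C-pair, $x$ must be the pencil row through $c,d$. The column $y$ is the
unique common fixed column of $r,s$. It differs from $y_0$, so it lies in at most
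one pencil row. Thus C-pairs block $O(b_{\max})$ slots in each row group.

For an R-pair, $y$ must be the anchor of the row group. Given a half of class
$1$, the fixed rows joining $y$ to its $H_1$-columns contain at most $hb_{\max}$
columns. Its random partner therefore blocks the slot with probability
$O(b_{\max}/n)$.

Fix a bijection with $o(mn)$ blocked slots. Fill every unblocked slot that
contains no fixed cell. Since $F=o(mn)$, this selects $(D(\ell/h)-o(1))mn$ pairs.

\step{Condition \textup{(C3)}.}
Suppose a selected pair $((r,c),(s,d))$ has a witness $(x,y)$.

For an R-pair, $(r,y)$ and $(s,y)$ cannot both be selected, so by ($*$) both are
fixed. Hence $y$ is the anchor, which is bare, and $(x,y)$ is fixed. It follows
that $x$ is not of type $U$. Only rows of type $U$ are selected in both $H_1$ and
$H_2$, so $(x,c)$ and $(x,d)$ are fixed too.

For a C-pair in $H_i$ and $L_i$, the cells $(x,c)$ and $(x,d)$ cannot both be
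selected, so both are fixed. Hence $x$ is a pencil row of class $i$, and $(x,y)$
is fixed. It follows that $y$ is not of type $H_{3-i}$. This is the only type in
which both $r$ and $s$ can be selected, so $(r,y)$ and $(s,y)$ are fixed too.

In either case the slot is blocked, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $|B|\sim z(m,n)$, then $\Gamma(B)=o(n\sqrt m)$. By~\eqref{eq:product} and
Theorem~\ref{thm:density}, $T^*(B)\le(\theta+o(1))mn$.
Lemma~\ref{lem:sublower}, with $\ell/h\to\nu_0$, gives the matching lower bound.
Finally, $z(m,n)=o(mn)$ and $\za(m,n)=(1/3+o(1))mn$.
\end{proof}

\section{A strict gain at quadratic row growth}\label{sec:quad}
When rows have bounded degree, a base can avoid a rectangle of positive density.
This lets us use tiles with holes. In this section and the next,
$m/n^2\to\kappa\in(0,1/12]$ and $B$ is a maximum base.

By~\cite[Lemma~16]{L}, for fixed $k\ge2$ and
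$M/\binom{k+1}2\le m\le M/\binom k2$,
\[
 z(m,n)=\frac Mk+\frac{k+1}2\,m+O_k(n).
\]
The inequality of arithmetic and geometric means gives $|B|\ge(1-o(1))n\sqrt m$, so
\begin{equation}\label{eq:gamma}
 \Gamma(B)\le(2+o(1))m.
\end{equation}
As observed there, if $\Lambda$ counts the uncovered column pairs, then
\[
 \Lambda+\sum_r\frac{(b_r-k)(b_r-k-1)}2=M-kF+\binom{k+1}2m=O_k(n).
\]
Thus all but $O(n)$ rows have degree $k$ or $k+1$, and these rows cover all but
$O(n)$ column pairs. Solving for the two row counts gives a set $\mathcal K$ of
one integer or two consecutive integers, and numbers $\lambda_b>0$ for
$b\in\mathcal K$, such that $B$ has $(\lambda_b+o(1))n^2$ rows of degree $b$.
These data depend only on $\kappa$, and
\[
 \sum_b\lambda_b=\kappa,\qquad\sum_bb(b-1)\lambda_b=1.
\]
Call a row \emph{regular} if its degree lies in $\mathcal K$, and put
$K=\max\mathcal K$. All but $o(m)$ rows are regular, and they cover all but
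$o(n^2)$ column pairs.

\begin{lemma}[Tiling]\label{lem:tiling}
Fix a tile $P$ with $T_P$ pairs. Suppose $B$ has disjoint row classes of size
$m_0$, indexed by the rows of $P$, and disjoint column classes of size $n_0$,
indexed by its columns. If the classes of each hole of $P$ span no fixed cell,
then $T^*(B)\ge T_Pm_0n_0-o(mn)$.
\end{lemma}
\begin{proof}
Fix $0<\zeta<1$ and \emph{reserve} each column independently with probability
$\zeta$. If distinct columns $c,d$ lie in a regular row, let $S_{cd}$ be the rest
of its support, and join $c,d$ when all of $S_{cd}$ is reserved. In other cases
put $S_{cd}=\emptyset$ and do not join them. Let $J$ be the adjacency matrix.
Then $\Ex J_{cd}\ge\zeta^K$ for all but $o(n^2)$ pairs.

We use the four-cycle test for quasirandomness~\cite{CGW}. In
$\Ex\operatorname{tr}(J-\Ex J)^4$, the term of a closed walk $c_1c_2c_3c_4$
vanishes unless $S_{c_1c_2}$ meets the set of another step. A column of that set
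and one end of that step leave at most $K$ choices for its other end. Hence only
$O(n^3)$ terms survive. We may therefore fix an outcome with at most $2\zeta n$
reserved columns and operator norm $\|J-\Ex J\|=O(n^{3/4})$.

Any two disjoint column sets $S,S'$ of size $\Omega(n)$ now span at least
$(\zeta^K-o(1))|S||S'|$ edges. So all but $o(n)$ columns of $S$ have at least
$\zeta^K|S'|/2$ neighbors in $S'$. Choosing one column at a time, we find a clique
with one column in each of any bounded number of such sets. Greedily, we obtain
at least $n_0-3\zeta n$ disjoint cliques, each with one unreserved column from
every class. These are the column groups.

Keep bare the $O(n)$ rows with two fixed cells in one column group. A regular row
meets at most $Kn=o(m)$ other regular rows. We can thus greedily form $m_0-o(m)$
row groups from the remaining regular rows, each with one row from every class
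and with pairwise disjoint fixed supports. Fill all slots without a fixed cell.
This omits at most $F=o(mn)$ slots.

Suppose a pair $((r,c),(s,d))$ has a witness $(x,y)$. By disjointness and ($*$),
both $(r,y)$ and $(s,y)$ are selected, so $y$ is unreserved. If $(x,c)$ and
$(x,d)$ are fixed, then $x$ is bare and its other fixed columns are reserved,
so $(x,y)$ is empty. If they are selected, then $(x,y)$ lies over a hole of $P$,
so it is neither selected nor fixed. Thus (C3) holds. Letting $\zeta\to0$ proves
the lemma.
\end{proof}

\begin{lemma}\label{lem:gain}
Every maximum base satisfies $T^*(B)\ge(\theta+\sqrt\kappa/60-o(1))mn$.
\end{lemma}
\begin{proof}
For rational $\nu,t\in(0,1)$, put
\[
 g=\frac1{2+\nu},\qquad h=\frac{1-t}{2+2\nu},\qquad v=\frac{gh}{h+t}.
\]
Take the following block matrix, where parentheses now give proportions:
\[
 \begin{array}{c|ccccc}
  &H_1\,(h)&H_2\,(h)&L_1\,(\nu h)&L_2\,(\nu h)&Y\,(t)\\ \hline
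  U\,(\nu g)&1&1&0&0&0\\
  V_1\,(v)&1&0&0&1&1\\
  V_2\,(v)&0&1&1&0&1\\
  W_1\,(g-v)&1&0&0&1&0\\
  W_2\,(g-v)&0&1&1&0&0
 \end{array}
\]
For $i=1,2$, match $U\times H_i$ with $(V_{3-i}\cup W_{3-i})\times L_i$. These
pairs have disjoint columns. Match $V_i\times Y$ with $W_{3-i}\times H_{3-i}$,
using $vt=(g-v)h$. These pairs have disjoint rows. Finally, match
$V_1\times H_1$ with $V_2\times H_2$. These last pairs have zero opposite cells,
and their holes form $U\times Y$. We obtain a tile with pair density
\[
 2\nu gh+2vt+vh=(1-t)D(\nu)+vt.
\]

Take $\nu$ close to $\nu_0$ and $t$ close to $\sqrt\kappa/3<1/10$. Choose the
classes of type $Y$ among the $\lfloor tn\rfloor$ columns of least degree. These
contain at most $t(m+n\sqrt m)<m/2$ fixed cells for large $n$, because
$(\sqrt\kappa+1)/3<1/2$. Since $\nu g<1/2$, the classes of type $U$ can be chosen
to miss them. So Lemma~\ref{lem:tiling} applies.

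At $\nu=\nu_0$ and $t\le1/10$ we have $g>0.42$ and $h>0.329$, whence
$v>0.32>\theta+1/20$. The density is then at least $\theta+t/20$. Let
$\nu\to\nu_0$ and $t\to\sqrt\kappa/3$.
\end{proof}

\section{Existence of the limiting profile}\label{sec:limit}
We show that an optimal configuration of one large size can be reproduced, with
small loss, at all much larger sizes. We first turn it into a tile, and then
rearrange a larger maximum base to receive that tile.

Delete from $B$ the columns that lie in more than $\varepsilon_nn$ pairs not
covered by regular rows, where $\varepsilon_n\to0$ slowly enough that $o(n)$
columns are deleted. Any $O(1)$ further columns may also be deleted. The set $I$
of remaining columns, with the family $\mathcal F$ of regular row supports inside
$I$, is a \emph{core}. A deleted column lies in at most $n$ regular rows and
uncovers at most $K$ pairs at any other column. Hence $\mathcal F$ has
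$(\lambda_b+o(1))n^2$ members of size $b$, and they decompose a graph on $I$ of
minimum degree $n-o(n)$ into cliques.

\begin{lemma}\label{lem:extract}
Fix $\varepsilon>0$ and put $\omega=n!$. There is a tile with column set $I$,
whose rows are $\omega$ copies of each $Q\in\mathcal F$, with at least
$\omega(T^*(B)-\varepsilon mn-o(mn))$ pairs, such that no copy of $Q$ has a hole
in a column belonging to $Q$.
\end{lemma}
\begin{proof}
Take an optimal augmentation and discard the $o(mn)$ pairs meeting a line outside
the core. Let $A$ be the paired matrix of the remaining selected cells, with
supports $N(\cdot)$. Call a pair $((r,c),(s,d))$ \emph{thin} if
$|N(r)\cap N(s)|\le\varepsilon n$. Call it \emph{crossed} if $A_{rd}=1$ or
$A_{sc}=1$; this includes all pairs with a repeated line.

Write each crossed pair so that $A_{rd}=1$. Consider two such pairs
$((r,c),(s,d))$ and $((r',c),(s',d))$ with the same $c,d$. Conditions (S) and
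(C2) give $r'\notin\{r,s\}$. Row $r'$ contains $c$ and $d$, so by (C3) it misses
$(N(r)\cap N(s))\setminus\{c,d\}$. For fixed $(c,d)$, these sets are therefore
pairwise disjoint. Only $O(n^2/\varepsilon)=o(mn)$ pairs are crossed and not
thin, and we leave these unused.

Take $\omega$ copies of each row of $A$. If row $r$ contains $\rho_r>0$ cells of
thin pairs, assign $\omega/\rho_r$ of its copies to each of those cells. For a
thin pair with rows $r,s$, the copies assigned to its two cells form two
\emph{sides}, each containing exactly $\omega$ copies of thin cells. Erase the
entries in the columns $N(r)\cap N(s)$ on both sides. In all, at most
$\varepsilon\omega mn$ entries are erased.

For each thin pair, match as many surviving thin cells as possible between its
two sides. These new pairs have disjoint rows. For each pair that is neither thin
nor crossed, match as many surviving copies of its two cells as possible. Erase
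all unmatched entries. Each entry erased in the previous paragraph costs at most
one pair, which gives the stated count.

A copy of an uncrossed pair $((r,c),(s,d))$ has zero opposite cells. Any hole
that it creates lies over a cell $(x,y)$ with $x\notin\{r,s\}$ and
$y\notin\{c,d\}$. By (C3), this cell is neither selected nor fixed. This proves
both the tile property and the last assertion.
\end{proof}

We need the graph case of a theorem of Glock, K\"uhn, Lo, and
Osthus~\cite[Theorem~1.1]{GKLO}. For each graph $H$ with at least two edges and
each $p\in(0,1]$, there are $h_0,\gamma>0$ with the following property. A
sufficiently large graph on $N$ vertices decomposes into copies of $H$ provided that:
\begin{itemize}
\item any $j\le h_0$ vertices have $(1\pm\gamma)p^jN$ common neighbors;
\item its number of edges is divisible by $e(H)$, and each of its degrees is
divisible by the greatest common divisor of the degrees of $H$.
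\end{itemize}
In particular, for large $w\equiv1\pmod{k(k^2-1)}$, the clique $K_w$ decomposes
into copies of $K_k$ and also into copies of $K_{k+1}$, as first shown by
Wilson~\cite{Wilson}.

\begin{lemma}\label{lem:rebuild}
Fix $0<p<1/2$, and let $(I,\mathcal F)$ be a core with $n$ sufficiently large.
Along any sequence with $n'\to\infty$ and $m'/n'^2\to\kappa$, there are eventually
a maximum $m'\times n'$ base $B'$ and disjoint column classes $C_v$, $v\in I$, of
a common size $t\sim n'/|I|$, with the following property. For each
$Q\in\mathcal F$, at least $(1-2p)t^2$ rows of $B'$ have one fixed cell in each
$C_v$ with $v\in Q$, and no other fixed cell.
\end{lemma}
\begin{proof}
If $\mathcal K=\{k\}$, put $H=K_k$. If $\mathcal K=\{k,k+1\}$, choose $w$ as above
with $\binom w2>2/\min_b\lambda_b$, and let $H$ be the disjoint union of $K_w$,
$K_k$, and $K_{k+1}$. Take $h_0,\gamma$ for $H,p$. Below, $\delta$ denotes a
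quantity depending on the given core that tends to zero as $n\to\infty$, while
$o(1)$ refers to $n'\to\infty$.

Take any maximum $m'\times n'$ base and a core $(I',\mathcal F')$ with
$|I'|=t|I|$ and $t\equiv1\pmod{K!}$. Let $G'$ be the graph decomposed by
$\mathcal F'$. Replacing $\mathcal F'$ by another decomposition of $G'$, with the
same number of cliques of each order, gives another maximum base. We construct
such a decomposition.

\step{Lifting the core.}
Identify $I'$ with $I\times\mathbb Z_t$ by a uniformly random bijection, and put
$C_v=\{v\}\times\mathbb Z_t$. The \emph{lifts} of
$Q=\{v_1,\dots,v_b\}\in\mathcal F$ are the $t^2$ sets
\[
 \{(v_i,a+ia'):1\le i\le b\},\qquad a,a'\in\mathbb Z_t.
\]
Since $t$ is coprime to $K!$, they cover each pair between two of the classes
$C_{v_i}$ exactly once. All lifts together are pair-disjoint and cover all but
$\delta n'$ of the pairs at each point.

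Call a lift \emph{good} if it is a clique of $G'$. Condition on the column placed
at one point. Each lift through that point is good with probability $1-o(1)$.
Exchanging two other columns changes the number of good lifts through it by at
most two. The bounded differences inequality for permutations~\cite{McD} and a
union bound give a bijection with only $o(n')$ lifts that are not good at every point.

\step{A random reserve.}
Release each good lift independently with probability $p$, and keep the other
good lifts. Let $G''$ be $G'$ with the edges of the kept lifts removed. Given
$j\le h_0$ points, all but $(O(\delta)+o(1))n'$ other points are joined to them
through $j$ distinct good lifts. Such a point is a common neighbor in $G''$ with
probability $p^j$. Only $O(n')$ lifts are involved, and each affects at most $K$
points. By bounded differences, we may fix an outcome in which all these common
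neighborhoods have size $(p^j+O(\delta)+o(1))n'$ and $(1-p+o(1))t^2$ lifts of each
$Q$ are kept. For small $\delta$, the first hypothesis of the decomposition
theorem holds with $\gamma/2$ in place of $\gamma$.

Let $d_b$ be the number of members of $\mathcal F'$ of size $b$, minus the number
of kept lifts of size $b$. Then
\[
 d_b=(p\lambda_b+O(\delta)+o(1))n'^2,\qquad e(G'')=\sum_b\binom b2d_b.
\]
It remains to decompose $G''$ into exactly $d_b$ cliques of each order $b$.

\step{Completing the decomposition.}
If $\mathcal K=\{k\}$, then both $G'$ and its removed part decompose into copies
of $K_k$. So $G''$ satisfies the divisibility conditions, and any
$K_k$-decomposition has the required size.

If $\mathcal K=\{k,k+1\}$, release a bounded number of further lifts so that both
$d_b$ are divisible by $w(w-1)e(H)$. The degrees of $H$ have greatest common
divisor $1$, so $G''$ decomposes into $q=e(G'')/e(H)$ copies of $H$, and $w(w-1)$
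divides $q$. For small $\delta$, we have $e(G'')\le pn'^2$ and
$d_b\ge p\lambda_bn'^2/2$. The choice of $w$ then gives $q\le d_b$. The copies of
$H$ supply $q$ cliques of each order $k$, $k+1$, and $w$. The two numbers
\[
 q_b=\binom b2(d_b-q)\Big/\binom w2\qquad(b\in\mathcal K)
\]
are nonnegative integers with sum $q$. Decompose $q_b$ of the copies of $K_w$
into copies of $K_b$. This gives exactly $d_b$ cliques of order $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
Let $0<\kappa\le1/12$, and take two sequences $(m,n)$ and $(m',n')$ with limiting
ratio $\kappa$. Fix small $p,\varepsilon>0$, a large term of the first sequence,
and a maximum base $B$ attaining $\zl(m,n)$. Take the tile of
Lemma~\ref{lem:extract} and the bases $B'$ of Lemma~\ref{lem:rebuild}. Divide the
rows lifted from each $Q$ evenly among its $\omega$ copies. The classes of a hole
span no fixed cell, so Lemma~\ref{lem:tiling} gives
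\[
 T^*(B')\ge(1-2p)t^3\bigl(T^*(B)-2\varepsilon mn\bigr)-o(m'n').
\]
Since $t\ge(1-o(1))n'/n$, it follows that
\[
 \liminf_{n'\to\infty}\frac{\zl(m',n')}{m'n'}
 \ge(1-2p)\,\frac m{\kappa n^2}\Bigl(\frac{T^*(B)}{mn}-2\varepsilon\Bigr).
\]
Let $n\to\infty$, using $|B|=o(mn)$, and then let $p,\varepsilon\to0$. The lower
limit along the second sequence is at least the upper limit along the first.
Hence the limit $\varphi(\kappa)$ exists and depends only on $\kappa$.
Lemma~\ref{lem:gain} gives its lower bound. Theorem~\ref{thm:anybase}
and~\eqref{eq:gamma} give its upper bound.

Theorem~\ref{thm:main} gives $\varphi(0)=\theta$. The results quoted from~\cite{L}
give $\varphi\le1/3$, with equality for $\kappa>1/12$. If $\kappa_j\to\kappa$,
choose dimensions $m_j\ge n_j\to\infty$ with $m_j/n_j^2\to\kappa$ and with density
within $1/j$ of $\varphi(\kappa_j)$. This shows
$\varphi(\kappa_j)\to\varphi(\kappa)$, so $\varphi$ is continuous. Finally, if
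$m\ne o(n^2)$, some subsequence has a positive limiting ratio $\kappa$, and
$\varphi(\kappa)>\theta$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:open}
Below quadratic row growth, the leading term does not depend on the aspect ratio
or on the choice of maximum base. Independence of the base cannot hold in all
dimensions: when $m/n^2\to\infty$, the best and worst maximum bases give densities
$1/3$ and $1/4$~\cite[Theorem~9]{L}.

\paragraph{The values of the profile.}
We have not determined $\varphi(\kappa)$ for any $0<\kappa<1/12$. The tile in
Lemma~\ref{lem:gain} interpolates between our extremal pattern and the
three-block pattern of~\cite{L}, but we do not claim that it is optimal. Does
$(\varphi(\kappa)-\theta)/\sqrt\kappa$ converge as $\kappa\downarrow0$, and to
what value?

\paragraph{The second-order term for squares.}
If $N=q^2+q+1$ for a prime power $q$, the projective plane gives
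$z(N,N)\ge N^{3/2}$. Theorem~\ref{thm:anybase} then yields
$\zl(N,N)\le(2-\sqrt3)N^2+O(N^{3/2})$. Our lower bound has only an $o(N^2)$
error, and we do not reduce the explicit separating order $1893$ of~\cite{L}.
It remains open whether $\zl(N,N)$ has a second-order term proportional to
$N^{3/2}$, as $\za(N,N)$ does~\cite[Theorem~2]{L}.

\end{document}
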